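\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{quest}[equation]{Question}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\emb}{embdim}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\Path}{Path}
\newcommand{\m}{\mathfrak m}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\tX}{\widetilde X}
\newcommand{\X}{(X,o)}
\newcommand{\zmi}{Z_{\min}}
\newcommand{\zma}{Z_{\max}}

\title[Analytic structures on the N\'emethi--Okuma graph]{Analytic structures supported by the N\'emethi--Okuma graph: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

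\begin{document}

\begin{abstract}
N\'emethi and Okuma exhibited a resolution graph on which no analytic structure attains the topological upper bound for the geometric genus, and they classified the structures it supports. We give a short, elementary proof of both results. The conormal bundle of the exceptional curve of the minimal resolution is described by two complex numbers. All pairs occur, and the classification is read off from two linear equations. The topological bound is estimated by a count on the graph.
\end{abstract}

\maketitle

\section{Introduction}

The link of a normal complex surface singularity $\X$ carries the same information as the graph $\Gamma$ of its minimal good resolution. As a rule, this information does not determine the geometric genus $p_g$.

\begin{quest}
Given $\Gamma$, which analytic structures does it support, and how large can their geometric genus be?
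\end{quest}

There is a combinatorial candidate for the maximum. Suppose that the exceptional curves $E_i$ are rational and that the canonical cycle $Z_K$ is integral and effective. A \emph{path} is a sequence of cycles $\gamma=(l_k)_{k=0}^N$ with $l_0=0$, $l_{k+1}=l_k+E_{i(k)}$ and $l_N\ge Z_K$. Put
\[
S(\gamma)=\sum_{k=0}^{N-1}\max\{0,\ l_kE_{i(k)}-1\},\qquad \Path(\Gamma)=\min_\gamma S(\gamma).
\]
Then $p_g\le\Path(\Gamma)$ for every analytic structure \cite{Nem}. Equality holds, for example, for superisolated and Newton nondegenerate hypersurface singularities with rational homology sphere link \cite{NS}. N\'emethi stated in \cite[6.2.9]{Nem} that the bound is not attained on the graph of Figure~\ref{fig}. N\'emethi and Okuma proved this in the following stronger form, where $\zmi$ is the Artin cycle and $\zma$ is the maximal ideal cycle.

\begin{figure}[ht]
\begin{picture}(240,68)
\multiput(20,45)(50,0){5}{\circle*{4}}
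\put(70,10){\circle*{4}}\put(170,10){\circle*{4}}
\put(20,45){\line(1,0){200}}
\put(70,45){\line(0,-1){35}}\put(170,45){\line(0,-1){35}}
\put(20,56){\makebox(0,0){$E_1$}}\put(70,56){\makebox(0,0){$E_6$}}
\put(120,56){\makebox(0,0){$E_0$}}\put(170,56){\makebox(0,0){$E_5$}}
\put(220,56){\makebox(0,0){$E_4$}}
\put(58,10){\makebox(0,0){$E_2$}}\put(158,10){\makebox(0,0){$E_3$}}
\put(20,35){\makebox(0,0){$-3$}}\put(81,35){\makebox(0,0){$-1$}}
\put(120,35){\makebox(0,0){$-13$}}\put(181,35){\makebox(0,0){$-1$}}
\put(220,35){\makebox(0,0){$-3$}}
\put(82,10){\makebox(0,0){$-2$}}\put(182,10){\makebox(0,0){$-2$}}
\end{picture}
\caption{The graph $\Gamma$. All curves are rational.}\label{fig}
\end{figure}

\begin{thm}[\cite{NO}]\label{t:main}
The graph $\Gamma$ of Figure~\ref{fig} is numerically Gorenstein and has the following properties.
\begin{enumerate}
\item Every analytic structure satisfies $p_g\le3<\Path(\Gamma)$.
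\item Some structure with $p_g=3$ is not Gorenstein.
\item Some structure with $p_g=3$ has $\zma\ne\zmi$.
\end{enumerate}
\end{thm}

From now on $\Gamma$ is this graph. In Section~\ref{s:pre} we attach a pair $(a,b)\in\C^2$ to each analytic structure. The classification of \cite{NO} then takes the following form. The cycles $E_i^*$ are defined by $E_i^*E_j=-\delta_{ij}$.

\begin{thm}\label{t:class}
Every analytic structure supported by $\Gamma$ belongs to exactly one row of the table, and every row occurs.
\[
\begin{array}{c|c|c|c|c|c}
(a,b)&\zma&\text{Gorenstein}&p_g&\mult&\emb\\ \hline
ab=1&\zmi&\text{no (Kodaira)}&3&3&4\\
a=b=0&2\zmi&\text{yes (splice type)}&3&4&4\\
ab\ne0,1&2\zmi&\text{no}&2&6&7\\
a\ne0=b&E_1^*&\text{no}&2&6&7\\
a=0\ne b&E_4^*&\text{no}&2&6&7
\end{array}
\]
In particular $\zma<3\zmi$, and the coefficient of $E_0$ in $\zma$ is at most $2$.
\end{thm}

\begin{cor}\label{c:equiv}
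$\X$ is a Kodaira singularity if and only if $\zma=\zmi$. Moreover, the following are equivalent: $\X$ is Gorenstein; $\X$ is of splice type; $\zma=2\zmi$ and $p_g=3$.
\end{cor}

\begin{rem}[Earlier proofs]
The proof in \cite{NO} treats the possible cycles $\zma$ one at a time. It uses computation sequences, Konno's results on the cohomological cycle, the topology of suspension singularities, Winters' existence theorem, the end curve theorem and the theory of $p_g$-cycles. Parts of it overlap with \cite{Ko}.

The closest work to ours is Stevens' shorter treatment \cite[\S4]{St}, and we follow its strategy. He filters by multiples of the exceptional curve of the minimal resolution and studies the conormal bundle. He excludes $p_g=4$ by appealing to the theory of theta characteristics on singular curves \cite{Ha}, or to the Namikawa--Ueno list. He also finds the graded ring in the Gorenstein case and indicates how splice equations arise from it. His account does not estimate $\Path(\Gamma)$, nor does it determine $\zma$ when $p_g=2$.
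\end{rem}

\begin{rem}[What is simplified]
(1) The two linear equations \eqref{eq:lin} replace both the theta characteristics and the cohomological case analysis.

(2) One blow-up of $\PP^1\times\PP^1$ realizes all rows of the table. This replaces separate existence theorems for pencils and for splice type singularities. It also covers the rows with $p_g=2$, for which \cite{NO} gives no examples.

(3) The inequality $\Path(\Gamma)\ge4$ is proved by a count on the graph. In \cite{NO} it is deduced from the cohomological cycle of a Kodaira structure.

(4) Every Gorenstein structure is shown to be of splice type by comparing multiplicities at one point, without the end curve theorem.

Theorem~\ref{t:main} is proved in Sections~\ref{s:pre} and~\ref{s:path}. Beyond textbook facts, it needs only Grauert's contraction criterion. Theorem~\ref{t:class} needs in addition Abhyankar's inequality.
\end{rem}

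\section{Preliminary}\label{s:pre}

Write $\cO=\cO_{X,o}$, with maximal ideal $\m$, and let $Y$ be the minimal good resolution. Recall that $\zmi$ is the least nonzero anti-nef cycle on $Y$, that $\zma$ is the least exceptional part of the divisor of a function in $\m$, and that $Z_KE_i=E_i^2+2$. We write $\sum m_iE_i$ as $(m_1,m_2,m_6;m_0;m_5,m_3,m_4)$. Then
\begin{gather*}
\zmi=(2,3,6;1;6,3,2),\qquad Z_K=(5,7,14;3;14,7,5),\\
E_1^*=(5,7,14;2;12,6,4),\qquad E_4^*=(4,6,12;2;14,7,5).
\end{gather*}
Since $Z_K$ is integral, $\Gamma$ is numerically Gorenstein.

Contracting $E_6,E_2,E_1$ and $E_5,E_3,E_4$ gives the minimal resolution $\tX$, which we regard as a germ along its exceptional curve $E$. The curve $E$ is irreducible and rational, and $E^2=-1$. Its singularities are two ordinary cusps, $p$ (the image of $E_1$) and $q$ (the image of $E_4$), so its arithmetic genus is $2$. The pull-back of $E$ to $Y$ is $\zmi$. Conversely, any such curve in a smooth surface contracts to a normal singularity by Grauert's criterion \cite{Gr}. Blowing up each cusp three times shows that this singularity has graph $\Gamma$.

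We use the classical description of line bundles on a cuspidal curve. Let $\nu\colon\PP^1\to E$ be the normalization. Choose coordinates $(u:v)$ with $u=0$ over $p$ and $v=0$ over $q$, and put $t=u/v$. Then $\cO_{E,p}$ consists of the series in $t$ without linear term, and $\cO_{E,q}$ of the series in $t^{-1}$ without linear term.

The conormal bundle $\cL=\cO_E(-E)$ has degree one, so we may view it as a subsheaf of $\nu_*\cO_{\PP^1}(1)$. It has local generators
\[
v\,(1+at+\cdots)\ \text{ at }p,\qquad u\,(1+bt^{-1}+\cdots)\ \text{ at }q.
\]
This defines $(a,b)$. Rescaling the coordinates replaces it by $(\lambda a,\lambda^{-1}b)$, which does not affect the table.

The bundle $\cL^n$ is generated by $v^n(1+nat+\cdots)$ at $p$ and by $u^n(1+nbt^{-1}+\cdots)$ at $q$. Hence, for $n\ge1$, the space $R_n=H^0(E,\cL^n)$ consists of the binary forms $\sum_{i=0}^n c_iu^iv^{n-i}$ with
\begin{equation}\label{eq:lin}
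c_1=na\,c_0,\qquad c_{n-1}=nb\,c_n.
\end{equation}

\begin{lem}\label{l:R}
\begin{enumerate}
\item If $ab=1$, then $R_1=\C\,(v+au)$. Otherwise $R_1=0$.
\item If $a=b=0$, then $R_2=\C u^2\oplus\C v^2$. Otherwise $R_2=\C\,(au^2+2ab\,uv+bv^2)$.
\item For $n\ge3$, $\dim R_n=n-1$.
\item $h^1(\cO_E)=2$; $h^1(\cL)=1$ if $ab=1$; $h^1(\cL^2)=1$ if $a=b=0$. In all other cases with $n\ge1$, $h^1(\cL^n)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
For $n=1$ the equations are $c_1=ac_0$ and $c_0=bc_1$. For $n=2$ they are $c_1=2ac_0=2bc_2$. For $n\ge3$ they are independent. Part (4) follows because $\chi(\cL^n)=n-1$.
\end{proof}

The next construction is a variant of Kulikov's (see \cite[\S2]{St}) which needs no pencil.

\begin{prop}\label{p:exist}
Every $(a,b)\in\C^2$ comes from a singularity with graph $\Gamma$.
\end{prop}

\begin{proof}
Let $B\subset\PP^1\times\PP^1$ be the image of $(u:v)\mapsto\big((u^2:v^2),(u^3:v^3)\big)$. Its only singularities are ordinary cusps $p$ and $q$, at $u=0$ and $v=0$. It has bidegree $(3,2)$, so $B^2=12$. The two rulings restrict to the bundles generated by $u^2,v^2$ and by $u^3,v^3$. Therefore $\cO_B(B)$ is generated by $v^{12}$ at $p$ and by $u^{12}$ at $q$.

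For general $\lambda\in\C$ the form
\[
\Phi=v^{13}+a\,uv^{12}+\lambda\,u^6v^7+b\,u^{12}v+u^{13}
\]
has distinct zeros $P_1,\dots,P_{13}$, all at smooth points of $B$. Blow them up, and let $E\cong B$ be the strict transform. Then $E^2=-1$, so $E$ contracts to a singularity with graph $\Gamma$. Its conormal bundle is $\cO_B(\sum P_j)\otimes\cO_B(-B)$. This is generated at $p$ by $\Phi/v^{12}=v(1+at+\cdots)$, and at $q$ by $\Phi/u^{12}=u(1+bt^{-1}+\cdots)$.
\end{proof}

\section{The bound $\Path(\Gamma)$ is not attained}\label{s:path}

Put $F^n=H^0(\tX,\cO_{\tX}(-nE))$, so that $F^0=\cO$ and $F^1=\m$. For $f\in F^n$ let $\bar f\in R_n$ be its restriction to $E$.

\begin{thm}\label{t:pg}
\begin{enumerate}
\item $F^n/F^{n+1}=R_n$ for all $n\ge0$.
\item $p_g=3$ if $ab=1$ or $a=b=0$, and $p_g=2$ otherwise.
\item If $\X$ is Gorenstein, then $a=b=0$.
\end{enumerate}
\end{thm}

\begin{proof}
As in \cite{NO} and \cite{St}, consider the exact sequences
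\[
0\to\cO_{\tX}(-(n+1)E)\to\cO_{\tX}(-nE)\to\cL^n\to0.
\]
Since $H^1(\cL^n)=0$ for $n\ge3$, the theorem on formal functions gives
\begin{equation}\label{eq:van}
H^1(\cO_{\tX}(-nE))=0\qquad(n\ge3).
\end{equation}
So $F^n\to R_n$ is onto for $n\ge2$, and $H^1(\cO_{\tX}(-2E))=H^1(\cL^2)$. The map is onto for $n=0$ because $R_0=\C$. It is onto for $n=1$ because one of $R_1$ and $H^1(\cL^2)$ vanishes: we cannot have both $ab=1$ and $a=b=0$. This proves (1).

All connecting maps thus vanish, so $p_g=h^1(\cO_E)+h^1(\cL)+h^1(\cL^2)$. Now (2) follows from Lemma~\ref{l:R}.

If $\X$ is Gorenstein, then $K_{\tX}$ is linearly equivalent to a multiple of $E$. By adjunction $K_{\tX}\sim-3E$ and $\omega_E\cong\cL^2$. Hence $\dim R_2=2$, which gives (3).
\end{proof}

Let $f\in F^n$ with $\bar f\ne0$, and write $\di(f)=nE+H_f$ on $\tX$. The local intersection numbers of $H_f$ and $E$ are the orders of the zeros of the form $\bar f$. If $\bar f$ vanishes at neither cusp, then the exceptional part of $\di(f)$ on $Y$ is $n\zmi$. Moreover, $\m=F^2$ unless $ab=1$. Lemma~\ref{l:R} and Theorem~\ref{t:pg}(1) therefore give
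\begin{equation}\label{eq:zmax}
\zma=\zmi\ \text{ if }ab=1,\qquad \zma=2\zmi\ \text{ if }a=b=0\text{ or }ab\ne0,1.
\end{equation}

\begin{thm}\label{t:path}
$\Path(\Gamma)\ge4$.
\end{thm}

\begin{proof}
Fix a path $\gamma$. For a cycle $0<D\le Z_K$ there is a unique step $l_{k+1}=l_k+E_i$ with $l_k\not\ge D$ and $l_{k+1}\ge D$. We say that this step \emph{reaches} $D$. Then $E_i$ has the same positive coefficient in $l_{k+1}$ and in $D$. So $l_{k+1}-D$ is effective and does not involve $E_i$, whence
\[
l_kE_i\ge(D-E_i)E_i.
\]
Apply this to the two minimally elliptic cycles (in the sense of \cite{La})
\[
D_1=(1,1,2;1;0,0,0),\qquad D_2=(0,0,0;1;2,1,1),
\]
and to
\[
D_3=(3,4,8;2;8,4,3),\qquad D_4=Z_K=(5,7,14;3;14,7,5).
\]
For every $E_i$ in the support of $D_j$ we have $(D_j-E_i)E_i=2$, except that $(D_3-E_0)E_0=3$. So a step reaching some $D_j$ contributes at least $1$ to $S(\gamma)$. If the four steps are distinct, we are done.

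If one step reaches two of the $D_j$, these two have the same positive coefficient at the curve $E_i$ being added. Hence they are $D_1$ and $D_2$, and $i=0$. Then $l_k\ge2E_5+2E_6$ and $l_k$ does not involve $E_0$, so $l_kE_0\ge4$. This step contributes at least $3$, and the step reaching $D_4$ contributes at least $1$ more.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Part (1) follows from Theorems~\ref{t:pg} and~\ref{t:path}. By Proposition~\ref{p:exist} there are structures with $(a,b)=(1,1)$ and with $(a,b)=(0,0)$. Both have $p_g=3$. The first is not Gorenstein by Theorem~\ref{t:pg}(3). The second has $\zma=2\zmi$ by \eqref{eq:zmax}.
\end{proof}

\begin{rem}
We do not need the reverse inequality $\Path(\Gamma)\le4$ of \cite[\S2]{NO}, but it is easily checked. Take the words $\alpha=6126$, $\beta=6261626$ and their mirror images $\alpha'=5435$, $\beta'=5354535$. Add the curves $E_i$ in the order
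\[
0\,\underline{\alpha}\,\beta\,\underline{\alpha'}\,\beta'\quad
\alpha\,0\,\beta\,\underline{\alpha'}\,\beta'\quad
\alpha\,0\,\underline{\alpha'}.
\]
The three groups end at $\zmi$, $2\zmi$ and $Z_K$. One has $l_kE_{i(k)}=2$ at the last letter of each underlined word, and $l_kE_{i(k)}\le1$ elsewhere.
\end{rem}

\section{The case $ab=1$}

Recall from \cite{Ka} that $\X$ is a \emph{Kodaira singularity} if one of its resolutions arises as follows. Take a proper family of curves over a disc, with smooth total space. Blow up, possibly repeatedly, smooth points on multiplicity one components of the special fibre. Then take a neighbourhood of the strict transform of that fibre.

\begin{thm}\label{t:kod}
$\X$ is a Kodaira singularity if and only if $ab=1$. In this case $\mult\X=3$ and $\emb\X=4$.
\end{thm}

\begin{proof}
The parameter of such a family vanishes to order one along some exceptional curve. If $ab\ne1$, this is impossible because $\m=F^2$.

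Let $ab=1$, and take $f\in F^1$ with $\bar f=v+au$. Then $H_fE=1$, so $H_f$ meets $E$ transversally at one smooth point $P$. We apply Karras' gluing (see \cite[\S2]{St}). Choose coordinates $(x,y)$ at $P$ with $E=\{x=0\}$ and $f=xy$. Glue a neighbourhood of $E\setminus\{P\}$ to a neighbourhood of the disc $\{s=0\}$ in the $(s,y)$-plane, by $s=xy$ for $y\ne0$. This gives a smooth surface $W$, on which $f$ extends by $s$ and has a copy of $E$ as its zero divisor. After shrinking, $f$ is a proper map from $W$ to a disc. Since $(x,y)$ is a chart of the blow-up of $W$ at $s=y=0$, the germ $\tX$ is a neighbourhood of the strict transform of the special fibre.

The numerical statements are the case $d=1$ of the next lemma.
\end{proof}

\begin{lem}\label{l:mult}
Assume $(a,b)\ne(0,0)$. Put $d=1$ if $ab=1$, and $d=2$ otherwise. Then $\mult\X=3d$ and $\emb\X=3d+1$.
\end{lem}

\begin{proof}
A Cohen--Macaulay local ring of dimension two satisfies $\emb\le\mult+1$ \cite{Ab}. So it suffices to prove $\emb\ge3d+1$ and $\mult\le3d$.

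Take $f\in F^d$ with $\bar f\ne0$. By Lemma~\ref{l:R}, $R_1\oplus R_2$ is spanned by powers of $\bar f$. Hence $\m=(f)+F^3$, and $\m^2\subset f\m+F^6$. Multiplication by $f$ maps $\m/F^{6-d}$ onto $(f\m+F^6)/F^6$. Therefore
\[
\dim\m/\m^2\ \ge\ \dim\m/F^6-\dim\m/F^{6-d}\ =\ \dim F^{6-d}/F^6.
\]
The last number is $4$ for $d=1$, and $3+4$ for $d=2$.

Since $H^1(\cL^{3-d})=0$, the space $R_3$ surjects onto the sections of $\cL^3$ over the zero scheme of $\bar f$. So there is a $g\in F^3$ such that $\bar f$ and $\bar g$ have no common zero. Then $H_f$ and $H_g$ are disjoint, $f,g$ is a system of parameters, and
\[
\mult\X\le\dim\cO/(f,g)=H_f\cdot(3E+H_g)=3d.\qedhere
\]
\end{proof}

\section{The case $a=b=0$}

The splice diagram of $\Gamma$ has two nodes. Each has weights $3$ and $2$ on the edges to its leaves, and weight $7$ on the inner edge. Let the variable $z_i$ correspond to the end $E_i$. By the definition in \cite[\S2]{NW}, $\X$ is \emph{of splice type} if it is given in $\C^4$ by two equations
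\[
{*}\,z_2^2+{*}\,z_1^3+{*}\,z_3z_4^2+\cdots=0,\qquad
{*}\,z_3^2+{*}\,z_4^3+{*}\,z_2z_1^2+\cdots=0.
\]
Here each $*$ is a nonzero constant, and the dots stand for monomials of weight greater than $42$. The weights of $z_1,\dots,z_4$ are $(14,21,18,12)$ in the first equation and $(12,18,21,14)$ in the second.

\begin{thm}\label{t:splice}
If $a=b=0$, then $\X$ is a complete intersection of splice type, and $\mult\X=\emb\X=4$.
\end{thm}

\begin{proof}
By \eqref{eq:lin}, the ring $R=\bigoplus R_n$ is spanned by the monomials $u^iv^j$ with $i\ne1$ and $j\ne1$. Thus
\[
R=\C[u^2,u^3]\otimes\C[v^2,v^3]=\C[z_1,\dots,z_4]/(z_2^2-z_1^3,\ z_3^2-z_4^3),
\]
where $z_1,\dots,z_4$ correspond to $u^2,u^3,v^3,v^2$ and have \emph{degrees} $2,3,3,2$. Lift them by Theorem~\ref{t:pg}(1) to functions $z_1,z_4\in F^2$ and $z_2,z_3\in F^3$. This defines $\varphi\colon A=\C\{z_1,\dots,z_4\}\to\cO$. Let $I_n\subset A$ be the ideal generated by the monomials of degree at least $n$.

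\emph{Lifting the equations.} The functions $z_1,z_4$ generate $\cO_{\tX}(-2E)$. Their Koszul sequence
\[
0\to\cO_{\tX}(-(n-4)E)\to\cO_{\tX}(-(n-2)E)^{\oplus2}\to\cO_{\tX}(-nE)\to0
\]
and \eqref{eq:van} give $F^n\subset\m F^{n-2}$ for $n\ge7$. So every power of $\m$ contains some $F^N$. By Theorem~\ref{t:pg}(1), $F^n=\varphi(I_n)+F^N$ for all $N\ge n$. Taking $n=1$ shows that the $z_i$ generate $\m$, so $\varphi$ is onto. Then $\varphi(I_n)$ is an ideal containing a power of $\m$, and hence $\varphi(I_n)=F^n$.

The functions $z_2^2-z_1^3$ and $z_3^2-z_4^3$ lie in $F^7$. So $\ker\varphi$ contains series
\[
f_1=z_2^2-z_1^3-h_1,\qquad f_2=z_3^2-z_4^3-h_2,\qquad h_1,h_2\in I_7.
\]
The part of lowest degree of any element of $\ker\varphi$ is a relation in $R$. By induction $\ker\varphi\subset(f_1,f_2)+I_n$ for all $n$, and Krull's intersection theorem gives $\ker\varphi=(f_1,f_2)$. Every monomial in $I_7$ has at least three factors. So the tangent cone is $z_2^2=z_3^2=0$, and $\mult\X=\emb\X=4$.

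\emph{The equations are of splice type.} A monomial $z_1^{e_1}\cdots z_4^{e_4}$ of degree $n$ has weight $6n+2e_1+3e_2$ for the weights $(14,21,18,12)$. For $n\ge7$ this exceeds $42$, unless the monomial is $z_3z_4^2$. It remains to see that $z_3z_4^2$ does occur in $h_1$.

For this we compare multiplicities at the point $p\in\tX$, where $E$ has multiplicity $2$. The curves $H_{z_3}$ and $H_{z_4}$ miss $p$. The curves $H_{z_1}$ and $H_{z_2}$ meet $E$ at $p$ with intersection numbers $2$ and $3$. These are less than $4$, so both curves are smooth at $p$. Thus $z_1,\dots,z_4$ have multiplicities $5,7,6,4$ at $p$, and $z_2^2-z_1^3$ has multiplicity exactly $14$. A monomial of degree $n\ge7$ has multiplicity $2n+e_1+e_2$, which is at least $15$ unless the monomial is $z_3z_4^2$. Since $h_1=z_2^2-z_1^3$ on $\tX$, this monomial must occur in $h_1$.

The same argument at $q$ applies to $f_2$.
\end{proof}

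\section{The case $ab\ne1$, $(a,b)\ne(0,0)$}

\begin{thm}\label{t:rest}
In this case $\mult\X=6$ and $\emb\X=7$. The cycle $\zma$ equals $2\zmi$ if $ab\ne0$, $E_1^*$ if $b=0$, and $E_4^*$ if $a=0$.
\end{thm}

\begin{proof}
By Lemma~\ref{l:mult}, \eqref{eq:zmax} and symmetry, we only have to find $\zma$ when $a\ne0=b$. Then $\m=F^2$ and $R_2=\C u^2$. For $f\in F^2\setminus F^3$, the curve $H_f$ meets $E$ only at $p$, with intersection number $2$. So $H_f$ is smooth at $p$ and transversal to the tangent line of the cusp. Its strict transform on $Y$ therefore meets only the exceptional curve of the first blow-up at $p$, which is $E_1$, and meets it transversally at one point. Hence the exceptional part of $\di(f)$ is $E_1^*$. For $f\in F^3$ the exceptional part is at least $3\zmi>E_1^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:class} and Corollary~\ref{c:equiv}]
The five conditions on $(a,b)$ partition $\C^2$, and all of them occur by Proposition~\ref{p:exist}. Theorem~\ref{t:pg} gives $p_g$ and shows that only the second row can be Gorenstein. The other entries come from \eqref{eq:zmax} and Theorems~\ref{t:kod}, \ref{t:splice} and~\ref{t:rest}. The corollary follows from the table and Theorem~\ref{t:kod}, because a singularity of splice type is a complete intersection and hence Gorenstein.
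\end{proof}

\end{document}
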